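\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\ve}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Id}{\operatorname{Id}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{exa}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Power substitutions and sums of squares]{Power substitutions and sums of squares\\ without denominators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that if $f$ is a positive definite form in any number of variables, then $f(x_1^k,\ldots,x_n^k)$ is a sum of squares of polynomials for every large odd $k$. The same holds for symmetric polynomial matrices which are positive definite on all faces of their Newton polytope. For a nonnegative form with finitely many projective zeros, written in general coordinates, a suitable odd $k$ exists if and only if the form is a sum of squares of formal power series at each zero. We deduce a Positivstellensatz for noncompact basic closed semialgebraic sets. It applies to polynomials positive at infinity, allows isolated zeros, and after the substitution needs no denominator, no perturbation and no cancellation of terms of higher degree. We apply it to polynomial optimization and give a sparse version. Finally, using other polynomial homeomorphisms of $\rr^n$, we treat zero sets of positive dimension.
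\end{abstract}
\maketitle

\section*{Introduction}

A positive polynomial on $\rr^n$ need not be a sum of squares. The two usual remedies are to multiply it by another polynomial and to add a small perturbation of high degree. This paper is about a third remedy, a change of variables. For odd $k$ the map $x\mapsto(x_1^k,\ldots,x_n^k)$ is a homeomorphism of $\rr^n$, so the polynomial
\[
f^{[k]}(x):=f(x_1^k,\ldots,x_n^k)
\]
has the same values as $f$. It also has the same coefficients. We first show that this substitution turns every positive definite form into a sum of squares. We then allow zeros and constraints.

\subsection{Notation and earlier results}

We write $\rr[x]=\rr[x_1,\ldots,x_n]$, and $|x|$ for the Euclidean norm. For $g_1,\ldots,g_r\in\rr[x]$ let
\begin{equation}\label{eqX}
X=\{x\in\rr^n:g_1(x)\ge0,\ldots,g_r(x)\ge0\}.
\end{equation}
The \emph{quadratic module} generated by the $g_i$ in a ring consists of the elements $\sigma_0+\sigma_1g_1+\cdots+\sigma_rg_r$, where the $\sigma_i$ are sums of squares. The maximal ideal of the power series ring $\rr[[x-p]]$ is denoted by $\mm_p$.

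For compact $X$ the basic representation theorems are those of K.~Schm\"udgen \cite{Schm} and M.~Putinar \cite{Put}. C.~Scheiderer \cite{Sch03,Sch06} and M.~Marshall \cite{Mar} extended them to polynomials with zeros. These theorems fail on $\rr^n$, $n\ge2$, by D.~Hilbert's theorem \cite{Hil}. They also fail whenever $n\ge 2$ and $X$ contains an open cone \cite{KM,PS}. On noncompact sets one has representations with a power of $|x|^2$ or $1+|x|^2$ as denominator, due to B.~Reznick \cite{Rez95} and to Putinar and F.-H.~Vasilescu \cite{PV}. One also has approximation theorems, due to J.~B.~Lasserre \cite{Las} (see \cite{KMS} for an effective version) and to K.~Kurdyka and S.~Spodzieja \cite{KS}. The latter authors approximate a polynomial nonnegative on $X$, uniformly on compact sets, by elements of the quadratic module. Their paper is our starting point: we look for an exact identity in place of the approximation.

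Power substitutions appear in Reznick's work \cite{Rez89} on forms derived from the arithmetic-geometric inequality. Such forms become sums of squares for large $k$. As recorded by V.~Powers and Reznick \cite{PR}, he considered whether this might hold for all nonnegative forms, and found that the Horn form
\begin{equation}\label{eqHorn}
(x_1^2+\cdots+x_5^2)^2-4(x_1^2x_2^2+x_2^2x_3^2+x_3^2x_4^2+x_4^2x_5^2+x_5^2x_1^2)
\end{equation}
is a counterexample for every $k$. M.~Bodirsky, M.~Kummer and A.~Thom \cite{BKT} proved that the nonnegative polynomials with a prescribed support form a spectrahedral shadow exactly when one exponent $k$ works for all of them. These are the results closest to ours. They do not decide whether an individual positive definite form admits an exponent.

\subsection{Main results}

Our basic result is Theorem \ref{thmstrict}, which concerns matrices and arbitrary Newton polytopes. It gives the implication
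\[
\text{$f$ is a positive definite form}\ \Longrightarrow\ \text{$f^{[k]}$ is a sum of squares for all large odd $k$.}
\]

Next let $f$ be a nonnegative form with finitely many real projective zeros. After a general linear change of variables none of them lies on a coordinate hyperplane. We prove (Theorem \ref{thmzeros} and Corollary \ref{corforms}) that the following are then equivalent:
\begin{enumerate}
\item[(i)] $f^{[k]}$ is a sum of squares of polynomials for some odd $k$,
\item[(ii)] at each zero, $f$ is a sum of squares of formal power series.
\end{enumerate}
So for these forms the substitution removes every obstruction except the local ones. In Section \ref{secgeneral} we allow arbitrary zero sets, at the price of a more general polynomial homeomorphism.

\subsection{Noncompact sets and optimization}

Let $d=\deg f$ be even and $\deg g_i\le d-2$. Suppose that $f$ is positive on $X$ and at infinity, in the sense of \eqref{eqinfty}. Theorem \ref{thmconstraints} gives an odd $k$ and sums of squares $\sigma_i$ with
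\[
f^{[k]}=\sigma_0+\sigma_1g_1^{[k]}+\cdots+\sigma_rg_r^{[k]},
\]
where no summand has larger degree than the left-hand side. Finitely many zeros are allowed under a local condition. This yields semidefinite lower bounds for the minimum of $f$ on a noncompact set. They approach the minimum, and they reach it under the classical optimality conditions (Corollary \ref{coropt}). On $\rr^n$ the representation can also be made to respect a sparsity pattern of the variables (Corollary \ref{corsparse}).

Our proofs use compactness and give no explicit bound for $k$. No bound in terms of $n$ and $d$ alone exists (Remark \ref{remk}).

\subsection{The method}

A linear functional on the group ring $\rr[\mathbb Q^n]$ which is nonnegative on squares is integration against a measure; see \cite[Chapter 6]{BCR} and \cite[Section 3]{BKT}. This does not produce representations, since it cannot tell \eqref{eqHorn} from a sum of squares. We need functionals defined only for exponents in the Newton polytope, and these may jump along its faces. We show that such a functional is a sum of integrals, one for each face. The analytic input is the following theorem of D.~V.~Widder \cite{Wid} and A.~Devinatz \cite{Dev}; see also \cite{Shu}.

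\begin{fact}\label{factWD}
Let $U$ be a nonempty open convex subset of a Euclidean space $V$, and let $\phi:2U\to\rr$ be continuous. Suppose that all matrices $[\phi(a_i+a_j)]$, $a_i\in U$, are positive semidefinite. Then $\phi(c)=\int_V e^{\langle c,s\rangle}d\mu(s)$ on $2U$ for a positive Borel measure $\mu$.
\end{fact}

We also use the uniqueness theorem: a signed measure whose Laplace transform converges absolutely and vanishes on a nonempty open set is zero. In particular, Fact \ref{factWD} follows from its special case in which $U$ is a box.

\section{Positive definite functions on a polytope}\label{secmoments}

Put $T=(\rr\setminus\{0\})^n$. Let $Q\subset\rr^n$ be a polytope with integer vertices. Faces are nonempty, and $Q$ is one of them. We write $F^\circ$ for the relative interior of a face $F$, and $F(a)$ for the face with $a\in F(a)^\circ$.

To keep track of signs, we attach a parity to each real exponent. Let $\Gamma_F\subset(\zz/2)^n$ be the reduction modulo $2$ of the lattice of integer vectors parallel to $F$. Let $E_F=\bar v+\Gamma_F$, where $\bar v$ is the reduction of any vertex of $F$. Set
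\[
\mathcal A=\{(a,\eta):a\in Q,\ \eta\in E_{F(a)}\},\qquad
\mathcal B=\{(c,\theta):c\in 2Q,\ \theta\in\Gamma_{F(c/2)}\}.
\]
Since $F\subset G$ implies $E_F\subset E_G$, we have $\mathcal A+\mathcal A\subset\mathcal B$. For $x\in T$ let
\[
x^{(c,\theta)}=\prod_{i=1}^n(\sgn x_i)^{\theta_i}|x_i|^{c_i}.
\]
Call a map $\ell$ from $\mathcal B$ to the real symmetric $m\times m$ matrices \emph{admissible} if
\begin{enumerate}
\item[(a)] $\ell$ is bounded,
\item[(b)] $\ell(\cdot,\theta)$ is continuous on $2F^\circ$ for each face $F$ and each $\theta\in\Gamma_F$,
\item[(c)] every block matrix $[\ell(\alpha_i+\alpha_j)]$, $\alpha_i\in\mathcal A$, is positive semidefinite.
\end{enumerate}

\begin{prop}\label{propmoments}
Let $\ell$ be admissible. For each face $F$ there are a positive Borel measure $\nu_F$ on $T$ and a measurable family $W_F(x)$ of positive semidefinite matrices of trace $1$ such that
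\begin{equation}\label{eqmoments}
\ell(c,\theta)=\sum_{F:\ c\in 2F}\int_T x^{(c,\theta)}W_F(x)\,d\nu_F(x)\quad\text{for }(c,\theta)\in\mathcal B.
\end{equation}
All these integrals converge absolutely.
\end{prop}

\begin{proof}
We treat the faces one at a time, in order of nonincreasing dimension. Suppose that $\ell$ is admissible and vanishes over $2G^\circ$ for all faces $G$ strictly containing $F$. We shall find $\nu_F,W_F$ such that the function
\[
\ell_F(c,\theta)=
\begin{cases}
\int x^{(c,\theta)}W_F\,d\nu_F&\text{if }c\in 2F,\\
0&\text{otherwise}
\end{cases}
\]
equals $\ell$ over $2F^\circ$, and such that $\ell-\ell_F$ is admissible. Subtracting $\ell_F$ changes nothing over the relative interiors of the faces already treated. So the remainder after the last face is zero, which is \eqref{eqmoments}.

\emph{Step 1: the measure.} Choose $S\subset\{\pm1\}^n$ so that the functions $\theta\mapsto\ve^\theta$, $\ve\in S$, run once through the characters of $\Gamma_F$. For $c\in2F^\circ$ put
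\[
\ell_\ve(c)=\frac1{|\Gamma_F|}\sum_{\theta\in\Gamma_F}\ve^\theta\ell(c,\theta),
\quad\text{so that}\quad
\ell(c,\theta)=\sum_{\ve\in S}\ve^\theta\ell_\ve(c).
\]
For $a,a'\in F^\circ$ we have
\[
\ell_\ve(a+a')=\frac1{|\Gamma_F|^2}\sum_{\eta,\eta'\in E_F}\ve^\eta\ve^{\eta'}\ell(a+a',\eta+\eta'),
\]
and this is a positive semidefinite kernel by (c). By Fact \ref{factWD}, for each $\xi\in\rr^m$ the function $\xi^{\top}\ell_\ve\xi$ is the Laplace transform of a positive measure on the linear space parallel to $F$. By uniqueness this measure depends quadratically on $\xi$. Hence $\ell_\ve$ is the Laplace transform of a measure with positive semidefinite matrix values. Transport it to $T$ by $s\mapsto(\ve_1e^{s_1},\ldots,\ve_ne^{s_n})$ and sum over $\ve\in S$. Write the result as $W_F\,d\nu_F$, where $\nu_F$ is its trace. Then $\ell_F=\ell$ over $2F^\circ$.

By (a) and Fatou's lemma, $x^{2v}$ is $\nu_F$-integrable for each vertex $v$ of $F$. The sum of these monomials dominates $|x^{(c,\theta)}|$ for all $c\in2F$. Thus $\ell_F(\cdot,\theta)$ is defined, bounded and continuous on the closed face $2F$. In particular $\ell-\ell_F$ satisfies (a) and (b).

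\emph{Step 2: positivity of the remainder.} By (c) there are vectors $e(\alpha,\xi)$ in a real Hilbert space, indexed by $\alpha\in\mathcal A$ and $\xi\in\rr^m$, such that
\[
\langle e(\alpha,\xi),e(\alpha',\xi')\rangle=\xi^{\top}\ell(\alpha+\alpha')\xi'.
\]
Let $\Pi$ be the orthogonal projection onto the closed span of the vectors $e(\alpha',\xi')$ with $\alpha'=(a,\eta')$, $a\in F^\circ$. We compute $\Pi e(\alpha,\xi)$ for $\alpha=(b,\eta)$.

If $b\notin F$ and $a\in F^\circ$, then the face $F((a+b)/2)$ strictly contains $F$. So $\ell(\alpha+\alpha')=0$, and $\Pi e(\alpha,\xi)=0$.

If $b\in F$, fix $a_0\in F^\circ$ and put $\alpha_t=((1-t)b+ta_0,\eta)\in\mathcal A$ for $0<t\le1$. The scalar products of the vectors $e(\alpha_t,\xi)$ are given by $\ell_F$. By the continuity of $\ell_F$ on $2F$, these vectors converge as $t\to0$ to a vector $\tilde e(\alpha,\xi)$ in the range of $\Pi$. For $\alpha'$ as above we have $a+b\in2F^\circ$, so
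\[
\langle\tilde e(\alpha,\xi),e(\alpha',\xi')\rangle=\xi^{\top}\ell_F(\alpha+\alpha')\xi'=\langle e(\alpha,\xi),e(\alpha',\xi')\rangle .
\]
Hence $\Pi e(\alpha,\xi)=\tilde e(\alpha,\xi)$.

A sum of two points of $Q$ lies in $2F$ only if both lie in $F$. It follows that $\ell_F$ gives the scalar products of all the vectors $\Pi e(\alpha,\xi)$. Therefore $\ell-\ell_F$ gives those of the vectors $(\Id-\Pi)e(\alpha,\xi)$, and it satisfies (c).
\end{proof}

\section{Strictly positive polynomials}\label{secstrict}

Let $\LL(jQ)$ be the space of Laurent polynomials $h=\sum h_cx^c$ with exponents in $jQ\cap\zz^n$. For a face $F$ of $Q$ and $h\in\LL(jQ)$ put
\[
h_F=\sum_{c\in jF}h_cx^c .
\]
The value of $j$ will be clear from the context. We use the same notation for vectors and matrices. If $F$ is the set where $\langle u,\cdot\rangle$ attains its maximum $\mu$ on $Q$, then
\begin{equation}\label{eqface}
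h_F(y)=\lim_{t\to+\infty}t^{-j\mu}h(t^{u_1}y_1,\ldots,t^{u_n}y_n)\quad\text{for }y\in T.
\end{equation}
In particular $(hh')_F=h_Fh'_F$.

\begin{theorem}\label{thmstrict}
Let $M$ be a symmetric $m\times m$ matrix with entries in $\LL(2Q)$. Assume that $M_F(x)$ is positive definite for every face $F$ of $Q$ and every $x\in T$. Then for every sufficiently large odd $k$ there is a matrix $B$ with entries in $\LL(kQ)$ such that $M^{[k]}=B^{\top}B$.
\end{theorem}

\begin{proof}
Suppose that the assertion fails for all $k$ in an infinite set $K$ of odd integers $k\ge2n$. The matrices $B^{\top}B$ form a convex cone. It is closed, being the image of the cone of positive semidefinite Gram matrices under a linear map whose kernel meets that cone only in $0$. So for $k\in K$ we can separate $M^{[k]}$ from it. This gives symmetric matrices $L_k(c)$, $c\in2kQ\cap\zz^n$, with
\begin{equation}\label{eqsep}
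[L_k(b+b')]_{b,b'\in kQ\cap\zz^n}\succeq0,\qquad\sum_c\tr\big(M_cL_k(kc)\big)<0.
\end{equation}
We shall pass to an admissible limit and apply Proposition \ref{propmoments}.

\emph{Step 1: normalization.} Write $L_k(b+b')=Y_b^{\top}Y_{b'}$ for suitable matrices $Y_b$. Using the Frobenius norm, put $t_k(b)=\|Y_b\|^2=\tr L_k(2b)$. If $b\equiv b'\pmod 2$, then
\begin{equation}\label{eqmid}
t_k(b)+t_k(b')-2t_k\Big(\frac{b+b'}2\Big)=\|Y_b-Y_{b'}\|^2\ge0.
\end{equation}

Every lattice point $b$ of $kQ$ other than a vertex is the midpoint of two distinct lattice points of $kQ$. Indeed, write $b=k\sum\lambda_iv_i$ as a convex combination of at most $n+1$ distinct vertices $kv_i$, with $\lambda_0\ge\lambda_1\ge\cdots$. If $\lambda_0\ge1/2$, use $kv_0$ and $2b-kv_0$. Otherwise $\lambda_1>1/(2n)$, and we use $b\pm(v_0-v_1)$.

Applying this to an extreme point of the set of maximizers of $t_k$, we see from \eqref{eqmid} that $t_k$ attains its maximum at a vertex. As $L_k\ne0$, we may rescale so that
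\begin{equation}\label{eqnorm}
\sum_{v\text{ vertex of }Q}\tr L_k(2kv)=1.
\end{equation}
Then $0\le t_k\le1$.

\emph{Step 2: the limit.} Let $(c,\theta)\in\mathcal B$ and $F=F(c/2)$. An \emph{approximation} of $(c,\theta)$ is a sequence of lattice points $c_k\in2kF$, defined for large $k\in K$, with $c_k/k\to c$ and $c_k\equiv\theta\pmod2$. It exists because the points of parity $\theta$ in the affine hull of $2kF$ form a translate of a fixed lattice of full rank. Likewise, since $k$ is odd, each $(a,\eta)\in\mathcal A$ is approximated by lattice points of $kF(a)$ of parity $\eta$.

Let $c_k,c_k'$ approximate $(c,\theta),(c',\theta)$, where $c,c'\in2F^\circ$. Let $J\ge1$ be an integer with $c/2\pm J(c'-c)\in F^\circ$. Choose lattice points $a_k\in kF$ with $a_k/k\to c/2$, and put $b_k=c_k-a_k$, $b_k'=c_k'-a_k$. For large $k$ the sequence
\[
\tau(j)=t_k\Big(b_k+j\,\frac{b'_k-b_k}2\Big),\qquad |j|\le2J,
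\]
is defined, convex, and takes values in $[0,1]$. Hence
\[
\|Y_{b_k}-Y_{b_k'}\|^2=\big(\tau(2)-\tau(1)\big)-\big(\tau(1)-\tau(0)\big)\le\frac1{2J-1}+\frac1{2J+1}\le\frac2J .
\]
Since $L_k(c_k)=Y_{a_k}^{\top}Y_{b_k}$ and $L_k(c'_k)=Y_{a_k}^{\top}Y_{b'_k}$, for large $k$ we get
\begin{equation}\label{eqequi}
\|L_k(c_k)\|\le1,\qquad\|L_k(c_k)-L_k(c'_k)\|\le\sqrt{2/J}.
\end{equation}

Fix a nonprincipal ultrafilter on $K$, and let $\ell(c,\theta)$ be the limit of $L_k(c_k)$ along it. When $c'=c$ we may take $J$ arbitrarily large in \eqref{eqequi}, so the limit does not depend on the approximation. As $c'\to c$ we may let $J\to\infty$, which gives (b). Condition (a) is clear. The sum of approximations of $\alpha,\alpha'\in\mathcal A$ is an approximation of $\alpha+\alpha'$, so (c) follows from \eqref{eqsep}. Thus $\ell$ is admissible.

\emph{Step 3: the contradiction.} For $c\in2Q\cap\zz^n$ the sequence $kc$ approximates $(c,\bar c)$, and $x^{(c,\bar c)}=x^c$. By \eqref{eqsep} and \eqref{eqmoments},
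\[
0\ge\sum_c\tr\big(M_c\,\ell(c,\bar c)\big)=\sum_F\int_T\tr\big(M_F(x)W_F(x)\big)\,d\nu_F(x).
\]
Every integrand is strictly positive. Hence all $\nu_F$ vanish and $\ell=0$, contrary to \eqref{eqnorm}.
\end{proof}

\begin{cor}\label{corpd}
Let $f$ be a positive definite form, or a polynomial positive on $\rr^n$ with positive definite leading form. Then $f^{[k]}$ is a sum of squares of polynomials for every sufficiently large odd $k$.
\end{cor}

\begin{proof}
The second case follows from the first by homogenization. For a form of degree $d$ take $Q=\{a\ge0:a_1+\cdots+a_n=d/2\}$. The polynomials $f_F$ are the restrictions of $f$ to the nonzero coordinate subspaces, so they are positive on $T$.
\end{proof}

\begin{remark}\label{remk}
The forms of degree $d$ with $\ve\le f\le1$ on the unit sphere lie in the convex hull of finitely many positive definite forms. So the threshold for $k$ can be taken to depend only on $n,d,\ve$. It must depend on $\ve$. Indeed, add $\ve|x|^4$ to the Horn form \eqref{eqHorn}. The cone of sums of squares of a given degree is closed, so the least suitable $k$ tends to infinity as $\ve\to0$.
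\end{remark}

\section{Polynomials with finitely many zeros}\label{seczeros}

The vertices of the Newton polytope of a nonzero nonnegative polynomial are even, by \eqref{eqface}. So this polytope has the form $2Q$ with $Q$ as above.

\begin{theorem}\label{thmzeros}
Let $f\in\rr[x]$ be nonnegative, with Newton polytope $2Q$. Assume that $f_F>0$ on $T$ for every face $F\ne Q$, and that $Z=\{p\in T:f(p)=0\}$ is finite. Then the following conditions are equivalent:
\begin{enumerate}
\item[\rm(i)] $f^{[k]}$ is a sum of squares in $\rr[x]$ for some odd $k$,
\item[\rm(ii)] $f$ is a sum of squares in $\rr[[x-p]]$ for every $p\in Z$.
\end{enumerate}
\end{theorem}

The idea is that the substitution enlarges the Newton polytope, while the number and the local structure of the zeros stay the same. So the zeros can be absorbed into polynomials of relatively small degree, and what remains is a positive definite matrix. We begin with two preparations. The first is a standard local argument (compare \cite{Sch03}).

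\begin{lemma}\label{lemformal}
{\rm(1)} Every element of $|x-p|^{2l}+\mm_p^{2l+1}$ is a sum of squares in $\rr[[x-p]]$.

{\rm(2)} Under condition {\rm(ii)} there is $N\ge1$ such that
\begin{equation}\label{eqrobust}
\text{every element of $f+\mm_p^N$ is a sum of squares, for each }p\in Z.
\end{equation}
\end{lemma}

\begin{proof}
(1) Let $w$ be the vector of monomials of degree $l$ in $x-p$. The element equals $w^{\top}(D+E)w$, where $D$ is a constant positive diagonal matrix and $E$ is symmetric with entries in $\mm_p$. The matrix $D+E$ has a Cholesky factorization over $\rr[[x-p]]$.

(2) The polynomial $u=x_1\cdots x_n\prod_{q\in Z}|x-q|^2$ vanishes at all real zeros of $f$. By the real Nullstellensatz, $u^{2j}+\sigma=af$ for some $j$, some polynomial $a$ and some sum of squares $\sigma$. Hence
\[
f=(1-a|x-p|^2)f+|x-p|^2\sigma+|x-p|^2u^{2j}.
\]
The first two terms are sums of squares in $\rr[[x-p]]$. The third is $|x-p|^{4j+2}$ times the square of a unit. By (1) we can take $N=4j+3$.
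\end{proof}

The second preparation combines Theorem \ref{thmstrict} with the argument of Finsler's lemma. For compact sets, criteria of a similar shape appear in \cite{BSS}.

\begin{prop}\label{propgram}
Let $s\ge1$ and $j\ge2s$ be integers. Let $f=G^{\top}MG$, where $G$ is a vector with entries in $\LL(sQ)$ and $M$ is a symmetric matrix with entries in $\LL(2(j-s)Q)$. Regard $f$ as an element of $\LL(2jQ)$. Assume that for every face $F$ and every $y\in T$,
\begin{equation}\label{eqalt}
f_F(y)>0\quad\text{or}\quad M_F(y)\succ0 .
\end{equation}
Then $f^{[k]}$ is a sum of squares of elements of $\LL(kjQ)$ for all large odd $k$.
\end{prop}

\begin{proof}
Let $v$ run over the vertices of $Q$. Put $\omega(x)=\max_v|x^v|$ and
\[
M_t=M+t\Big(\sum_vx^{2(j-2s)v}\Big)\big(|G|^2\Id-GG^{\top}\big),\qquad t>0 .
\]
The added matrix is positive semidefinite, has entries in $\LL(2(j-s)Q)$, and annihilates $G$. So $f=G^{\top}M_tG$. We claim that $M_t\succeq t^{-1}\omega^{2(j-s)}\Id$ on $T$ for some $t$. By \eqref{eqface}, Theorem \ref{thmstrict} then applies to $M_t$ and the polytope $(j-s)Q$, and gives $f^{[k]}=|BG^{[k]}|^2$.

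If the claim fails, then for $t=1,2,\ldots$ there are $x_t\in T$ and unit vectors $\xi_t$ with
\begin{equation}\label{eqfinsler}
\xi_t^{\top}M_t(x_t)\xi_t<t^{-1}\omega(x_t)^{2(j-s)} .
\end{equation}
The affine functions $\phi_t(a)=\sum_ia_i\log|x_{t,i}|-\log\omega(x_t)$ have maximum $0$ on $Q$. Passing to a subsequence, assume that $\xi_t\to\xi$, that the signs of the coordinates of $x_t$ are constant, and that each $\phi_t(v)$ converges in $[-\infty,0]$. The points of $Q$ at which $\phi_t$ stays bounded form a face $F$. On $F$ the functions $\phi_t$ converge to an affine function, and on $Q\setminus F$ they tend to $-\infty$. So there are $y\in T$ and $\kappa>0$ such that
\[
h(x_t)/\omega(x_t)^i\longrightarrow\kappa^ih_F(y)\quad\text{for all $i\ge1$ and }h\in\LL(iQ).
\]
Now \eqref{eqfinsler} gives $\xi^{\top}M_F(y)\xi\le0$ and $|G_F(y)|^2=\langle G_F(y),\xi\rangle^2$. Thus $G_F(y)$ is a multiple of $\xi$, and $f_F(y)\le0$. Both alternatives in \eqref{eqalt} fail, a contradiction.
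\end{proof}

\begin{proof}[Proof of Theorem \ref{thmzeros}]
For odd $k$ the power map is an analytic automorphism of $T$. This proves (i)$\Rightarrow$(ii). It also shows that \eqref{eqrobust} passes from $f$ to $f^{[k]}$ with the same $N$.

Assume (ii). If $Z=\emptyset$, apply Theorem \ref{thmstrict}. Otherwise $\dim Q=n$, since for $\dim Q<n$ the set $Z$ would be invariant under a one-parameter subgroup of $T$. It suffices to find a sum of squares of Laurent polynomials, because the lowest powers of a variable cannot cancel in such a sum. Replacing $f$ by $x^{-2a}f^{[l]}$, where $l$ is odd and $a$ is an interior lattice point of $lQ$, we may therefore assume that $0$ is an interior point of $Q$.

\emph{Step 1: generators.} Fix $N$ as in \eqref{eqrobust}, and an integer $s\ge2$ with
\[
[0,3N|Z|]^n\subset(s-1)Q .
\]
Let $k\ge2s$ be odd. For $i=1,\ldots,n$ put
\[
A_i=\{p_i^{1/k}:p\in Z\},\qquad q_i=\prod_{a\in A_i}(x_i-a)^N .
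\]
Let $I$ be the ideal generated by $q_1,\ldots,q_n$ in the ring of Laurent polynomials. Its complex zero set is the real grid $A=A_1\times\cdots\times A_n$, which contains all zeros of $f^{[k]}$ in $T$. Since $q_i(0)\ne0$, division by $q_1^3,\ldots,q_n^3$ shows that
\begin{equation}\label{eqreduce}
\text{every class modulo $I^3$ has a representative in }\LL((s-1)Q).
\end{equation}
For each vertex $v$ of $Q$ choose $r_v\in\LL((s-1)Q)$ with $w_v:=x^{sv}-r_v\in I$. Let $w$ be the vector formed by all the $q_i$ and all the $w_v$. Its entries lie in $I\cap\LL(sQ)$.

At each point of $A$, the element $f^{[k]}-|w|^2$ is a sum of squares of formal power series. At a zero of $f^{[k]}$ this is \eqref{eqrobust}, and at the other points its value is positive. By the Chinese remainder theorem and \eqref{eqreduce}, there is a vector $h$ with entries in $\LL((s-1)Q)$ such that
\[
u:=f^{[k]}-|w|^2-|h|^2\in I^3\cap\LL(2kQ).
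\]

\emph{Step 2: division.} Let $\mathcal J\subset I^3$ be the linear span of the products of three entries of $w$ with an element of $\LL((2k-3s)Q)$. We show that $u\in\mathcal J$ if $k$ is large.

Let $\gamma(a)=\min\{\lambda\ge0:a\in\lambda Q\}$; this function is subadditive. Consider a lattice point $a$ with $3ns\le\gamma(a)\le2k$. It is a nonnegative combination of at most $n$ vertices of a facet of $Q$, with coefficients adding up to $\gamma(a)$. Some vertex $v$ has coefficient at least $3s$, so $\gamma(a-3sv)\le\gamma(a)-3s$. Hence $x^{a-3sv}w_v^3\in\mathcal J$, and every exponent $b$ occurring in $x^a-x^{a-3sv}w_v^3$ satisfies
\[
\gamma(b)\le\gamma(a)-3s+2s+(s-1)=\gamma(a)-1 .
\]
Repeating this, we find $u'\in I^3\cap\LL(3nsQ)$ with $u-u'\in\mathcal J$.

There is a monomial $x^b$, independent of $k$, such that $x^bu'$ is a polynomial of degree bounded independently of $k$. This polynomial lies in the ideal $(q_1,\ldots,q_n)^3$ of $\rr[x]$, because the variables are invertible modulo that ideal. Successive division gives a unique expansion
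\[
x^bu'=\sum_\beta c_\beta\,q_1^{\beta_1}\cdots q_n^{\beta_n},\qquad\deg_{x_i}c_\beta<\deg q_i ,
\]
in which no term has degree larger than $x^bu'$. By uniqueness, only terms with $\beta_1+\cdots+\beta_n\ge3$ occur. So $u'$ is a combination of products of three of the $q_i$, whose coefficients have exponents in a bounded set independent of $k$. For large $k$ this set lies in $(2k-3s)Q$, and then $u'\in\mathcal J$.

\emph{Step 3: conclusion.} Fix such a $k$. As $u\in\mathcal J$, we have $u=w^{\top}Ew$ for a symmetric matrix $E$ with entries in $I\cap\LL(2(k-s)Q)$. Therefore
\[
f^{[k]}=G^{\top}MG,\qquad G=\begin{pmatrix}h\\ w\end{pmatrix},\quad M=\begin{pmatrix}\Id&0\\0&\Id+E\end{pmatrix}.
\]
We have $M=\Id$ on $A$ and $f^{[k]}>0$ on $T\setminus A$. The polynomials $(f^{[k]})_F$, $F\ne Q$, are positive on $T$. So Proposition \ref{propgram} applies with $j=k$, and one more odd substitution gives (i).
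\end{proof}

\begin{cor}\label{corforms}
Let $f\in\rr[x_0,\ldots,x_n]$ be a nonnegative form with finitely many real projective zeros, none of them on a coordinate hyperplane. Then $f^{[k]}$ is a sum of squares for some odd $k$ if and only if $f(1,x)$ is a sum of squares of formal power series at each of its real zeros. This holds in particular if the Hessian of $f(1,x)$ is positive definite at each of them.
\end{cor}

\begin{proof}
The Newton polytope of $f(1,x)$ is a full simplex. Its proper faces correspond to the proper coordinate subspaces, on which $f$ is positive definite. Apply Theorem \ref{thmzeros}. The last assertion follows from Lemma \ref{lemformal}(1) after a linear change of the local coordinates.
\end{proof}

\begin{exa}
The local condition is not automatic. Let $\mu$ be a nonnegative ternary sextic form which is not a sum of squares, and let $p=(1,1,1)$. The polynomial $f=\mu(x-p)+|x-p|^8$ satisfies the assumptions of Theorem \ref{thmzeros}. Its lowest homogeneous part at $p$ is $\mu$, so (ii) fails.
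\end{exa}

\section{Representations on noncompact sets}\label{secconstraints}

Let $X$ be as in \eqref{eqX}. Let $d$ be an even positive integer with $\deg f\le d$ and $\deg g_i\le d-2$ for all $i$. Denote by $f_d$ the homogeneous part of $f$ of degree $d$. Let $X_\infty$ be the set of $x\ne0$ at which the leading forms of all the $g_i$ of even degree are nonnegative. We say that $f$ is \emph{positive at infinity} if
\begin{equation}\label{eqinfty}
f_d(x)>0\quad\text{for }x\in X_\infty .
\end{equation}

\begin{theorem}\label{thmconstraints}
Assume \eqref{eqinfty}. Let $f\ge0$ on $X$, and let the set $Z$ of its zeros in $X$ be a finite, possibly empty, subset of $T$. Assume that for some $N\ge1$ and every $p\in Z$, the set $f+\mm_p^N$ lies in the quadratic module generated by $g_1,\ldots,g_r$ in $\rr[[x-p]]$. Then there are an odd $k$ and sums of squares $\sigma_0,\ldots,\sigma_r\in\rr[x]$ such that
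\begin{equation}\label{eqcert}
f^{[k]}=\sigma_0+\sum_{i=1}^r\sigma_ig_i^{[k]},\qquad\deg\sigma_0\le kd,\quad\deg\big(\sigma_ig_i^{[k]}\big)\le kd .
\end{equation}
\end{theorem}

As in \cite{Schw} and \cite{KS}, we subtract multiples of the $g_i$ so as to make $f$ positive outside $X$. There the multipliers have large degree. The next lemma lets us keep their degree fixed.

A \emph{root form} of degree $e$ is a function $h(x_0^{1/k},\ldots,x_n^{1/k})$ on $\rr^{n+1}$, where $k$ is odd and $h$ is a form of degree $ke$. The root forms of degree $e$ form a vector space.

\begin{lemma}\label{lemdense}
Let $e\ge1$ be an integer. Every continuous function $\psi$ on the unit sphere $S^n$ with $\psi(-x)=(-1)^e\psi(x)$ is a uniform limit of root forms of degree $e$.
\end{lemma}

\begin{proof}
Otherwise some nonzero finite signed measure $\mu$ on $S^n$, of parity $(-1)^e$ under $x\mapsto-x$, annihilates these root forms. For $J\subset\{0,\ldots,n\}$ let $S_J$ be the set of $x\in S^n$ with $x_j\ne0$ exactly for $j\in J$. Take $J$ maximal with $\mu|_{S_J}\ne0$.

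Let $a\in(0,\infty)^J$ have sum $e$, and let $\eta\in(\zz/2)^J$ have sum $e$ modulo $2$. There are positive integer vectors $b_k\equiv\eta$ with sum $ke$ and $b_k/k\to a$ as $k\to\infty$ through odd values. The corresponding monomials vanish on $S_{J'}$ unless $J'\supset J$. So in the limit
\[
\int_{S_J}\prod_{j\in J}(\sgn x_j)^{\eta_j}|x_j|^{a_j}\,d\mu=0 .
\]
For the remaining $\eta$ this holds by parity. Hence the integral of $\prod|x_j|^{a_j}$ over each orthant of $S_J$ vanishes. Fix $j_0\in J$. The functions $s_j=\log|x_j/x_{j_0}|$, $j\in J\setminus\{j_0\}$, are coordinates on the orthant, and $\prod|x_j|^{a_j}=|x_{j_0}|^e\exp\sum a_js_j$. Uniqueness of the Laplace transform gives $\mu|_{S_J}=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmconstraints}]
Homogenize $f$ to a form $\Phi$ of degree $d$, and $g_i$ to a form $G_i$ of degree $d_i=2\lceil(\deg g_i)/2\rceil$. Put $e_i=(d-d_i)/2\ge1$ and
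\[
\hat X=\{x\in S^n:G_1(x)\ge0,\ldots,G_r(x)\ge0\}.
\]
Let $\hat Z\subset S^n$ be the finite symmetric set corresponding to $Z$. By \eqref{eqinfty}, $\Phi>0$ on $\hat X\setminus\hat Z$. An odd power substitution in all these forms preserves this property and the local assumption, with the same $N$, and it multiplies the $e_i$. So we may assume that $e_i>(2N+2)|Z|$. This number is the degree of the form
\[
R=\prod_{p\in Z}\Big(\sum_{j=1}^n(x_j-p_jx_0)^2\Big)^{N+1},
\]
whose zero set on $S^n$ is $\hat Z$.

At each $p\in Z$ write $f-|x-p|^{2N}=\sigma_{0,p}+\sum\sigma_{i,p}g_i$ with formal sums of squares $\sigma_{i,p}$. By interpolation there are forms $h_{il}$ of degree $e_i$ such that $\tau_i=\sum_lh_{il}^2$ satisfies $\tau_i(1,x)\equiv\sigma_{i,p}$ modulo $\mm_p^{2N+1}$ for all $p$. Then $\Phi_1=\Phi-\sum\tau_iG_i$ satisfies
\begin{equation}\label{eqlocal}
\Phi_1(1,x)\in\sigma_{0,p}+|x-p|^{2N}+\mm_p^{2N+1}\quad\text{for }p\in Z .
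\end{equation}
Truncating the series squared in $\sigma_{0,p}$, we see that $\Phi_1(1,x)\ge\frac12|x-p|^{2N}$ near $p$.

Choose an even continuous function $\chi:S^n\to[0,1]$, equal to $1$ near $\hat Z$, such that $\Phi_1>0$ on its support outside $\hat Z$. If $Z=\emptyset$, take $\chi=0$. The function $H_0=(1-\chi^2)\Phi+\chi^2\Phi_1$ is positive on $\hat X\setminus\hat Z$ and on a punctured neighbourhood of $\hat Z$. So $\{H_0\le0\}\setminus\hat Z$ is compact and disjoint from $\hat X$. Put $G_i^-=\max(0,-G_i)$. For large $t>0$ the function
\[
H=\Phi-\sum_i\big(\chi^2\tau_i+tR^2G_i^-\big)G_i=H_0+tR^2\sum_i(G_i^-)^2
\]
is therefore positive on $S^n\setminus\hat Z$. Near $\hat Z$ we have $H\ge\Phi_1$. Hence $H\ge cR$ on $S^n$ for some $c>0$.

Each multiplier $\chi^2\tau_i+tR^2G_i^-$ is a finite sum of squares of functions $h+R\psi$, where $h$ is a form of degree $e_i$ and $\psi$ is continuous of parity $(-1)^{e_i}$. Indeed, $\chi h_{il}=h_{il}+R\psi$ with $\psi=(\chi-1)h_{il}/R$, extended by zero on $\hat Z$. For the second term take $h=0$, and take $\psi=(tG_i^-)^{1/2}$ if $e_i$ is even and $\psi=x_j(tG_i^-)^{1/2}$, $j=0,\ldots,n$, if $e_i$ is odd.

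By Lemma \ref{lemdense}, approximate each $\psi$ within $\delta$ by a root form of degree $e_i-\deg R$. This changes $H$ by $O(\delta)R$, uniformly on $S^n$. For small $\delta$ we obtain sums of squares $\tilde\sigma_i$ of root forms of degree $e_i$ such that
\[
\Phi_2=\Phi-\sum_i\tilde\sigma_iG_i\ge cR/2\quad\text{on }S^n .
\]
Root forms are analytic near $\hat Z$, and $\Phi_2-\Phi_1$ is divisible by $R$ there. So $\Phi_2$ also satisfies \eqref{eqlocal}, and it is a formal sum of squares at its zeros by Lemma \ref{lemformal}(1).

An odd substitution turns all the root forms involved into forms. Corollary \ref{corforms} then applies to $\Phi_2$, and a further odd substitution makes it a sum of squares. Setting $x_0=1$ gives \eqref{eqcert}.
\end{proof}

For odd $k$ let $\lambda_k$ be the supremum of the numbers $\lambda$ such that $f-\lambda$ has a representation \eqref{eqcert}. It is the value of a semidefinite program, and $\lambda_k\le\lambda_{kl}$ for odd $l$.

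\begin{cor}\label{coropt}
Assume \eqref{eqinfty} and $X\ne\emptyset$. Then $f$ attains its minimum $f^*$ on $X$, and $\sup_k\lambda_k=f^*$. Suppose moreover that each minimizer lies in $T$ and satisfies linear independence of the active gradients, strict complementarity and the second order sufficient condition. Then $\lambda_k=f^*$ for some odd $k$.
\end{cor}

\begin{proof}
Every limit direction of $X$ at infinity lies in $X_\infty$. So $f(x)\to\infty$ as $|x|\to\infty$ in $X$, and the minimum is attained. Clearly $\lambda_k\le f^*$, and Theorem \ref{thmconstraints} applies to $f-\lambda$ for each $\lambda<f^*$.

For the second assertion we argue as in \cite{Mar,Nie}. The minimizers are isolated, hence finite in number. At a minimizer $p$, complete the active constraints $t_1,\ldots,t_l$ to local coordinates $(t,z)$ centred at $p$. Every element of $f-f^*+\mm_p^3$ has the form $\sum t_iu_i+b(z)$, where $u_i(p)>0$ and $b$ begins with a positive definite quadratic form in $z$. The $u_i$ and $b$ are formal sums of squares. So Theorem \ref{thmconstraints} applies to $f-f^*$ with $N=3$.
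\end{proof}

A general translation moves finitely many minimizers into $T$, so that requirement is harmless.

We turn to sparse polynomials. A sparse representation with denominators is given in \cite{MML}. The splitting below is modelled on the one used for compact sets in \cite{GNS}.

\begin{cor}\label{corsparse}
Let $I_1\cup\cdots\cup I_l=\{1,\ldots,n\}$. Assume that for each $j>1$ the set $I_j\cap(I_1\cup\cdots\cup I_{j-1})$ is contained in some $I_i$ with $i<j$. Let $f=f_1+\cdots+f_l$, where $f_j$ involves only the variables indexed by $I_j$. If $f$ is positive on $\rr^n$ and has positive definite leading form, then $f^{[k]}=\sigma_1+\cdots+\sigma_l$ for some odd $k$, where $\sigma_j$ is a sum of squares of polynomials in the variables indexed by $I_j$.
\end{cor}

\begin{proof}
We use induction on $l$, the case $l=1$ being Corollary \ref{corpd}. We may assume that $\deg f_j\le d=\deg f$. The homogenization of $f$ is positive definite and has the form $A(y,u)+B(y,z)$. Here $B$ comes from $f_l$, and $y$ consists of $x_0$ and the variables shared by $I_l$ and the earlier sets.

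Since $B(0,z)$ is positive definite, the function $b(y)=\min_zB(y,z)$ is finite, continuous, even and homogeneous of degree $d$. Moreover $A+b$ is positive outside the origin, so $A+b\ge4\ve|(y,u)|^d$ for some $\ve>0$. By Lemma \ref{lemdense} there is a root form $h(y)$ of degree $d$ with
\[
b-3\ve|y|^d\le h\le b-\ve|y|^d .
\]
Both $A+h$ and $B-h$ are positive outside the origin in their variables. After an odd substitution they are positive definite forms. The variables of $h$ other than $x_0$ lie in one of the earlier sets, so the induction hypothesis applies to the first. Corollary \ref{corpd} applies to the second. Take a common odd multiple of the exponents.
\end{proof}

\section{Zero sets of positive dimension}\label{secgeneral}

When the zero set is infinite, the degree of its equations grows under the power substitution, and the proof of Theorem \ref{thmzeros} breaks down. We can instead raise the degree of $f$ first, by a homeomorphism which fixes the zeros.

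\begin{theorem}\label{thmgeneral}
Let $f\in\rr[x]$ have degree $d\ge2$ and positive definite leading form. Assume that $f$ is a sum of squares in the local ring $\rr[x]_\mm$ for every maximal ideal $\mm$. Then there is a polynomial map $\varphi:\rr^n\to\rr^n$ which is a homeomorphism and for which $f\circ\varphi$ is a sum of squares of polynomials.
\end{theorem}

\begin{proof}
The polynomial $f$ is nonnegative, and its real zero set $Z$ is compact. By assumption there are finitely many polynomials $q_i,a_i$ such that each $q_i^2f$ is a sum of squares and $\sum a_iq_i^2=1$. As in \cite{Sch06}, we may assume $a_i>0$ on $Z$. To see this, put $q=\sum q_i^2$, take a polynomial $b$ close to $1/q$ on $Z$, and replace $a_i$ by $b+a_i(1-bq)$. Thus $f=h^{\top}Dh$, where $h$ is a polynomial vector and $D$ is a diagonal polynomial matrix which is positive definite on $Z$.

Fix $s\ge\max(d,\deg h)$. Let $w$ be the vector of all products of $f$ with a monomial of degree at most $s-d$. Then $|w|^2=\theta f^2$ for a polynomial $\theta$, and
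\[
f=(1-\theta f)\,h^{\top}Dh+|w|^2 .
\]

Let $j\ge3$. The polynomial $f^j+\langle x,\nabla(f^j)\rangle$ has positive definite leading form, so it is bounded below. Hence for small $\ve>0$ the proper map
\[
\psi(x)=\big(1+\ve f(x)^j\big)\,x
\]
is strictly increasing along each ray from the origin. So it is a homeomorphism of $\rr^n$, and it fixes $Z$ pointwise. The polynomial $\tilde f=f\circ\psi$ has zero set $Z$, degree $\Delta=d+jd^2$ and positive definite leading form. Moreover $\tilde f=f+f^3c$ with $\deg c\le\Delta-3d$.

Take $j$ so large that $\Delta\ge4s$ and $\Delta-2s\ge\deg((1-\theta f)D)$. Each monomial of $c$ is a product of two monomials of degree at most $s-d$ and one of degree at most $\Delta-2s-d$. Therefore $f^3c=w^{\top}(fE)w$ with $E$ symmetric and $\deg(fE)\le\Delta-2s$. We obtain
\[
\tilde f=G^{\top}MG,\qquad G=\begin{pmatrix}h\\ w\end{pmatrix},\quad M=\begin{pmatrix}(1-\theta f)D&0\\0&\Id+fE\end{pmatrix},
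\]
and $M$ is positive definite on $Z$.

Apply Proposition \ref{propgram} with $Q=\{a\ge0:a_1+\cdots+a_n\le1\}$. If $0\in F$, then $\tilde f_F(y)$ and $M_F(y)$ are the values of $\tilde f$ and $M$ at one point of $\rr^n$, so \eqref{eqalt} holds. If $0\notin F$, then $\tilde f_F(y)$ is a value of the leading form of $\tilde f$ at a nonzero point, so it is positive. Hence $\tilde f^{[k]}$ is a sum of squares for large odd $k$, and we take $\varphi(x)=\psi(x_1^k,\ldots,x_n^k)$.
\end{proof}

\begin{remark}
We do not know whether the local assumption in Theorem \ref{thmgeneral} can be dropped. A polynomial homeomorphism need not be a local diffeomorphism, so it may remove local obstructions as well.
\end{remark}

\end{document}
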